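\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\mC}{\operatorname{mC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}

\title[Positivity at every slope]{Positivity at every slope in $T$-equivariant $K$-theory of Kac-Moody partial flag varieties}
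\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Compton and Kumar proved that the structure constants of the ideal sheaf basis in the equivariant $K$-theory of a Kac-Moody variety $G/P$ alternate in sign. This basis belongs to a family of bases, dual to the twisted motivic Chern classes, which depend on a real weight (the slope) and a parameter $q$. We prove that the product of basis elements of arbitrary slopes $\lambda$ and $\mu$ has alternating coefficients in the basis of slope $\lambda+\mu$. This holds for every Kac-Moody group and every standard parabolic subgroup. We determine exactly which other slopes can replace $\lambda+\mu$, uniformly in its decomposition as a sum. For the original structure constants we obtain positive factorizations and lower bounds which strengthen sign-alternation.

\section{Introduction}

This paper builds on Compton-Kumar \cite{CK}, and we keep much of their notation.

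Fix a complex Kac-Moody group $G$, not necessarily symmetrizable, with simple roots $\alpha_1,\dots,\alpha_r$ and adjoint torus $T$. Fix also a standard parabolic subgroup $P$, not necessarily of finite type. The Schubert varieties $X_w$ of the ind-variety $X_P=G/P$ are indexed by the set $W^P$ of minimal coset representatives, and their structure sheaves give a basis of $K_0^T(X_P)$. Let $\{\xi^w\}$ be the dual basis, and write $\xi^u\cdot\xi^v=\sum_w d^w_{u,v}(P)\,\xi^w$. A bar on a structure constant will denote the change of sign
\[
\bar d^w_{u,v}:=(-1)^{l(u)+l(v)+l(w)}d^w_{u,v}.
\]
For $G$ symmetrizable and $P$ of finite type, \cite[Theorem 1.1]{CK} asserts that
\begin{equation}\label{eq:CK}
\bar d^w_{u,v}(P)\in\cP_0:=\bb{Z}_{\geq0}[e^{-\alpha_1}-1,\dots,e^{-\alpha_r}-1].
\end{equation}
In the finite case (i.e., for $G$ semisimple), this is a conjecture of Graham-Kumar \cite{GK} settled by Anderson-Griffeth-Miller \cite{AGM}, following work of Graham \cite{Gr} and Brion \cite{Br}. Kumar \cite{Ku} treated the Kac-Moody variety $G/B$.

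A \emph{slope} is a real linear combination of characters of $P$. To a slope $\lambda$ and $w\in W^P$ is attached the twisted motivic Chern class $\mC_w(\lambda)\in K_0^T(X_P)[q]$ of Koncki-Weber \cite{KW} (cf. Definition \ref{def:mC}). In the finite case, and for generic $\lambda$, they showed that these classes are rescalings of Okounkov's $K$-theoretic stable envelopes of slope $\lambda$. Let $\{\xi^w(\lambda)\}$ be the dual basis, and write
\begin{equation}\label{eq:product}
\xi^u(\lambda)\cdot\xi^v(\mu)=\sum_{w\in W^P}d^w_{u,v}(\lambda,\mu;\nu)\,\xi^w(\nu),
\qquad d^w_{u,v}(\lambda,\mu):=d^w_{u,v}(\lambda,\mu;\lambda+\mu).
\end{equation}
One recovers $d^w_{u,v}(P)$ by setting $q=0$ and taking $\lambda,\mu$ small and strictly dominant. Put
\[
x_i:=\frac{e^{-\alpha_i}-1}{1-qe^{-\alpha_i}},\qquad \cP:=\bb{Z}_{\geq0}[q][[x_1,\dots,x_r]].
\]
For a real combination $\kappa=\sum\kappa_i\alpha_i$, put $\up\kappa:=\sum\up{\kappa_i}\alpha_i$. We can now state the main theorem.

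\begin{theorem}\label{thm:main}
Let $\lambda,\mu$ be any slopes, let $u,v,w\in W^P$, and put $\kappa=u\lambda+v\mu-w(\lambda+\mu)$. Then
\[
\bar d^w_{u,v}(\lambda,\mu)\in e^{-\up\kappa}\,\cP
\qquad\text{and}\qquad
\bar d^w_{u,v}(\lambda,\mu)\big|_{q=0}\in e^{-\up\kappa}\,\cP_0 .
\]
\end{theorem}

These constants vanish unless $u,v\leq w$. In that case, if $\lambda,\mu$ are dominant, the coordinates of $\kappa$ are nonnegative, so $e^{-\up\kappa}\in\cP_0$. Thus the theorem contains \eqref{eq:CK}.

We next determine how far the slope $\nu$ in \eqref{eq:product} may differ from $\lambda+\mu$. Let $I(w)$ be the set of positive roots $\gamma$ with $w\gamma<0$, and let $\Gamma=\bigcup_{w\in W^P}I(w)$. Define
\[
\nu\preceq\eta\quad\Longleftrightarrow\quad \up{\nu(\gamma^\vee)}\leq\up{\eta(\gamma^\vee)}\ \text{ for all }\gamma\in\Gamma .
\]
This holds, for instance, when $\eta-\nu$ is dominant.

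\begin{theorem}\label{thm:range}
Let $\eta,\nu$ be slopes. Consider the constants $\bar d^w_{u,v}(\lambda,\mu;\nu)$ for all $u,v,w\in W^P$ and all slopes $\lambda,\mu$ with $\lambda+\mu=\eta$.
\begin{enumerate}
\item[(a)] At $q=0$, each of them is a character of $T$ times an element of $\cP_0$ if and only if $\nu\preceq\eta$. In that case the character can be omitted whenever $\lambda,\mu,\nu$ are dominant.
\item[(b)] With $q$ an indeterminate, each of them is a character of $T$ times an element of $\cP$ if and only if $\nu\preceq\eta\preceq\nu$.
\end{enumerate}
When the condition in \textup{(a)} or \textup{(b)} fails, a wrong sign occurs already in non-equivariant $K$-theory.
\end{theorem}

So these are the best possible conditions in terms of $\lambda+\mu$ and $\nu$. We do not classify the individual triples $(\lambda,\mu,\nu)$ for which the signs alternate.

Varying the slopes also strengthens \eqref{eq:CK} for the original constants. Let $\hat\rho$ be a character of $P$ equal to $1$ on each simple coroot outside the Levi subgroup. Put $h(\gamma)=\hat\rho(\gamma^\vee)$. For $w\neq e$, let $h_w$ be the maximum of $h$ on the finite set $\Gamma_w:=\bigcup_{y\in W^P,\,y\leq w}I(y)$.

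\begin{corollary}\label{cor:orig}
Let $u,v\leq w$ in $W^P$, with $w\neq e$.
\begin{enumerate}
\item[(a)] Define integers $k_i\geq0$ by $\sum k_i\alpha_i=\up{(u\hat\rho+v\hat\rho-2w\hat\rho)/(2h_w)}$. Then
\[
\bar d^w_{u,v}(P)\in\prod_i\bigl(1+(e^{-\alpha_i}-1)\bigr)^{k_i}\cdot\cP_0 .
\]
\item[(b)] Let $\gamma\in I(w)$ be such that $y=ws_\gamma$ lies in $W^P$ and has length $l(w)-1$. Assume that $h(\gamma)>h_w/2$ and that $h(\gamma)>h(\beta)$ for all $\beta\in I(y)$. Then
\[
\bar d^w_{u,v}(P)-\bar d^y_{u,v}(P)\in\cP_0 .
\]
\end{enumerate}
\end{corollary}

For example, the assumptions on $h(\gamma)$ hold if $G$ is a finite-dimensional simple group, $P=B$, and $\gamma^\vee$ is the highest coroot. They also hold for every $w\ne e$ in the affine Grassmannian of $SL_2$, where $W^P$ is a chain and $h$ takes the values $1,\dots,l(w)$ on $I(w)$. There, every coefficient of $\bar d^w_{u,v}(P)$ is a nondecreasing function of $w$.

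Several related results concern particular slopes. At $\lambda=\mu=0$ and $q=0$, the basis consists of the structure sheaves of the opposite Schubert varieties. Its positivity is due to \cite{AGM} in the finite case, and to Baldwin-Kumar \cite{BaKu} for $G/B$ with $G$ symmetrizable. Integral slopes with $u=e$ and $q=0$ correspond to the Chevalley rules of Lenart-Shimozono \cite{LS}. For small slopes and general $q$ one obtains versions of the motivic Segre classes. Knutson and Zinn-Justin \cite{KZJ} gave positive puzzle rules for these on flag varieties of type $A$ with at most three steps. Sch\"urmann-Simpson-Wang \cite{SSW} proved the non-equivariant cohomological sign rule in the finite case. The change of basis across a wall, which enters the proof of Theorem \ref{thm:range}, was computed for finite-dimensional $G/B$ by Su-Zhao-Zhong \cite{SZZ} (see also \cite{KW2}). In another direction, Buch-Chaput-Mihalcea-Perrin \cite{BCMP} recently proved sign-alternation for the quantum and Pontryagin products of Schubert classes.

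The proof of Theorem \ref{thm:main} does not use the mixing spaces of \cite{AGM,Ku,CK}. We realize the class of the diagonal by a mixed Hodge module, and make this module invariant under a unipotent group one root at a time. Each step replaces a module by its average along a line and its nearby cycles at infinity, with positive coefficients. After a small perturbation of the slopes, the simple invariant modules have the classes of products of cells, up to sign and positive factors. The induction along a unipotent group is modelled on Graham's argument for cycles \cite{Gr}. The use of nontrivial local monodromy to identify $j_!$ with $j_*$ is familiar from Esnault-Viehweg \cite{EV}. Equivariant $K$-classes of Hodge modules go back to Tanisaki \cite{Ta}; for twisted Hodge modules on flag varieties, see Davis-Vilonen \cite{DV}.

\section{Notation}\label{sec:notation}

All varieties are complex. Our reference for Kac-Moody groups is \cite[Chapters 6--8]{K}. Let $B=H\ltimes U$ be the standard Borel subgroup, $\Delta^+$ the set of positive roots, and $Q$ the root lattice, so that $R(T)=\bb{Z}[Q]$. Let $J\subset\{1,\dots,r\}$ index the simple roots of the Levi subgroup of $P$. Thus a slope is an element $\lambda\in X^*(H)\otimes\bb{R}$ with $\lambda(\alpha_i^\vee)=0$ for $i\in J$. It is \emph{dominant} (resp. \emph{strictly dominant}) if $\lambda(\alpha_i^\vee)\geq0$ (resp. $>0$) for all $i\notin J$. A strictly dominant slope is positive on $\gamma^\vee$ for each $\gamma\in\Gamma$. Recall that
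\begin{equation}\label{eq:dom}
u\lambda-w\lambda\in\textstyle\sum_i\bb{R}_{\geq0}\,\alpha_i\qquad\text{for $\lambda$ dominant and $u\leq w$.}
\end{equation}

For $w\in W^P$, let $C_w=BwP/P$ and $X_w=\overline{C_w}$. Then $X_w$ is a normal projective variety with rational singularities \cite[Theorem 8.2.2]{K}. An integral slope $\lambda$ defines the equivariant line bundle $\mathcal{L}(\lambda)=G\times^P\bb{C}_{-\lambda}$. The action of $B$ on $\mathcal{L}(\lambda)|_{X_w}$ factors through a finite-dimensional quotient.

Fix a reduced word $w=s_{i_1}\cdots s_{i_n}$ for each $w\in W^P$. Let $\theta_w:Z_w\to X_w$ be the corresponding Bott-Samelson-Demazure-Hansen (BSDH) desingularization \cite[\S7.1]{K}. It is an isomorphism over $C_w$. The complement $\partial Z_w=D_1+\dots+D_n$ of $C_w$ is a simple normal crossing divisor, where $D_k$ is the BSDH variety of the word with the $k$-th letter omitted. We have $I(w)=\{\gamma_1,\dots,\gamma_n\}$, where $\gamma_k=s_{i_n}\cdots s_{i_{k+1}}\alpha_{i_k}$. For a slope $\lambda$, define the real divisor
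\[
E_w(\lambda):=\sum_{k=1}^n\lambda(\gamma_k^\vee)D_k .
\]

\begin{lemma}\label{lem:section}
If $\lambda$ is integral, then $\mathcal{L}(\lambda)|_{C_w}$ has a nowhere vanishing $U$-invariant section. It has $H$-weight $-w\lambda$, and its divisor on $Z_w$ is $E_w(\lambda)$.
\end{lemma}

\begin{proof}
The stabilizer of $wP$ in $U$ acts trivially on the fiber $\bb{C}_{-w\lambda}$, which gives the section. In the point $[\dot s_{i_1},\dots,\dot s_{i_n}]\in Z_w$, let the $k$-th entry vary in the $SL_2$ attached to $\alpha_{i_k}$. This gives a projective line which meets $\partial Z_w$ only in $D_k$, once and transversally. The degree of $\theta_w^*\mathcal{L}(\lambda)$ on this line is $\lambda(\gamma_k^\vee)$, and this is therefore the order of the section along $D_k$.
\end{proof}

For a vector bundle $\mathcal{E}$, we write $\Lambda_{-q}\mathcal{E}=\sum_j(-q)^j[\bigwedge^j\mathcal{E}]$. Our coefficient ring is
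\[
\cR:=R(T)[q]\bigl[(1-qe^{-\beta})^{-1}:\beta\in\Delta^+\bigr].
\]
The substitution $e^{-\alpha_i}=(1+x_i)/(1+qx_i)$ embeds $\cR$ in $\bb{Z}[q,(1-q)^{-1}][[x_1,\dots,x_r]]$, and membership in $\cP$ refers to this embedding. The non-equivariant specialization is $x_1=\dots=x_r=0$.

\section{The twisted bases and their duals}

The classes $[\cO_{X_w}]$ form an $R(T)$-basis of $K_0^T(X_P)=\varinjlim K_0^T(X_w)$, and their exterior products form a basis of $K_0^T(X_P\times X_P)$. This follows from the cell decompositions (cf. \cite[Chapter 5]{CG}). Hence the diagonal $\Delta$ induces a coproduct $\Delta_*$. Its dual is a product on $\operatorname{Hom}_{R(T)}(K_0^T(X_P),\cR)$, whose unit $1$ is the Euler characteristic $\chi_T$. The $\xi^w$ are the functionals dual to the $[\cO_{X_w}]$. By \cite[Propositions 3.8 and 3.9]{CK}, their structure constants are those of \cite{CK} under the hypotheses made there.

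\begin{defn}[cf. \cite{KW}]\label{def:mC}
For a slope $\lambda$ and $w\in W^P$, put
\[
\mC_w(\lambda):=\theta_{w*}\Bigl(\Lambda_{-q}\Omega^1_{Z_w}(\log\partial Z_w)\cdot\bigl[\cO_{Z_w}(\up{E_w(\lambda)}-\partial Z_w)\bigr]\Bigr)\in K_0^T(X_w)[q].
\]
Divisors are rounded coefficientwise, and the line bundle of a $T$-stable divisor carries its natural linearization.
\end{defn}

The class is independent of the reduced word by \cite{KW}, though we do not need this. Its restriction to $C_w$ is $\prod_\beta(1-qe^{-\beta})[\cO_{C_w}]$, where $\beta\in\Delta^+$ runs over the tangent weights of the cell. By triangularity, the $\mC_y(\lambda)$ with $y\leq w$ form a basis of $\cR\otimes_{R(T)}K_0^T(X_w)$. We let $\xi^w(\lambda)$ be the dual functionals. Then \eqref{eq:product} is equivalent to
\begin{equation}\label{eq:coproduct}
\Delta_*\mC_w(\nu)=\sum_{u,v\leq w}d^w_{u,v}(\lambda,\mu;\nu)\,\mC_u(\lambda)\boxtimes\mC_v(\mu).
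\end{equation}
In particular, $d^w_{u,v}(\lambda,\mu;\nu)$ depends on each slope only through the ceilings of its values on $\gamma^\vee$, $\gamma\in\Gamma_w$.

\begin{lemma}\label{lem:small}
Set $q=0$.
\begin{enumerate}
\item[(a)] If $0<\lambda(\gamma^\vee)\leq1$ for all $\gamma\in I(w)$, then $\mC_w(\lambda)=[\cO_{X_w}]$.
\item[(b)] If $-1<\mu(\gamma^\vee)\leq0$ for all $\gamma\in\Gamma_w$, then $\xi^e(\mu)=1$ on $K_0^T(X_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the class is $\theta_{w*}[\cO_{Z_w}]$, and $X_w$ has rational singularities. In (b) we have $\mC_y(\mu)=\theta_{y*}[\cO(-\partial Z_y)]$ for $y\leq w$. Every intersection of components of $\partial Z_y$ is a BSDH variety, so its structure sheaf has $\chi_T=1$. Inclusion-exclusion gives $\chi_T(\mC_y(\mu))=\delta_{y,e}$.
\end{proof}

\begin{example}
Let $G=SL_2$ and $P=B$, with $W=\{e,s\}$. Let $a,b,c$ be the ceilings of the values of $\lambda,\mu,\lambda+\mu$ on $\alpha^\vee$. On the class of the point $sB$, the functionals $\xi^e(\lambda)$ and $\xi^s(\lambda)$ take the values $e^{-a\alpha}(1+qx)$ and $-x$. It follows that
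\[
\bar d^s_{e,e}(\lambda,\mu)=e^{-c\alpha}\cdot
\begin{cases}1+qx&\text{if }c=a+b-1,\\ q(1+qx)&\text{if }c=a+b.\end{cases}
\]
Here $\up\kappa=c\alpha$. Since $e^{\alpha}=(1+qx)/(1+x)$, the exponent $\up\kappa$ in Theorem \ref{thm:main} cannot be increased in this example.
\end{example}

\section{Statement of the main technical result}

For $\beta\in\Delta^+$ and a rational number $0\leq b\leq1$, put
\[
x_\beta:=\frac{e^{-\beta}-1}{1-qe^{-\beta}},\qquad g_{\beta,b}:=\frac{(1-q)e^{-b\beta}}{1-qe^{-\beta}}.
\]
Rational weights are regarded as characters of a connected finite cover $\widetilde H$ of $H$, which we enlarge as needed. Theorem \ref{thm:main} will be deduced from the following finite form of positivity, proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:tech}
Let $u,v\leq w$ in $W^P$. Let $\lambda,\mu$ be rational slopes such that none of $\lambda,\mu,\lambda+\mu$ takes an integral value on any $\gamma^\vee$, $\gamma\in\Gamma_w$. Put $\kappa=u\lambda+v\mu-w(\lambda+\mu)$. Then $e^{\kappa}\,\bar d^w_{u,v}(\lambda,\mu)$ is a finite sum of products of the elements $q^{\pm1}$, $x_\beta$ and $g_{\beta,b}$.
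\end{theorem}

\begin{lemma}\label{lem:series}
For $\beta=\sum m_i\alpha_i\in\Delta^+$, we have $x_\beta\in\cP$ and $g_{\beta,0}\in\prod_i(1+qx_i)^{m_i}\cdot\cP$.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the $k$-th elementary symmetric function of the list in which $x_i$ is repeated $m_i$ times. Then $e^{-\beta}=\sum_k\sigma_k\big/\sum_kq^k\sigma_k$. Putting $\Sigma=\sum_{k\geq2}(q+\dots+q^{k-1})\sigma_k$, we get
\[
x_\beta=\frac{\sum_{k\geq1}(1+q+\dots+q^{k-1})\sigma_k}{1-\Sigma},\qquad
g_{\beta,0}=\frac{\prod_i(1+qx_i)^{m_i}}{1-\Sigma}.
\]
Now expand $(1-\Sigma)^{-1}$ as a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:tech}]
We may assume $u,v\leq w$. Subtract small strictly dominant slopes from $\lambda$ and $\mu$ so that they become rational. For $\gamma\in\Gamma_w$, the values of $\lambda,\mu,\lambda+\mu$ on $\gamma^\vee$ decrease slightly. Hence they become non-integral and keep their ceilings. By \eqref{eq:dom}, each coordinate of $\kappa$ either is unchanged or decreases slightly, so $\up\kappa$ is unchanged as well. We may therefore apply Theorem \ref{thm:tech}.

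A term of the resulting sum has the form
\[
q^m\,e^{-\omega}\prod_jx_{\beta'_j}\prod_kg_{\beta_k,0},\qquad \omega=\sum_kb_k\beta_k,\quad 0\leq b_k\leq1 .
\]
The ring $\cR[q^{-1}]\otimes_{R(T)}R(\widetilde H)$ is graded by $X^*(\widetilde H)/Q$. Taking the homogeneous part of degree $\kappa$, we may assume $\omega+\kappa\in Q$ for every term. Then $\up\kappa-\kappa-\omega=-\down\omega$.

Write $\omega=\sum\omega_i\alpha_i$ and $\sum_k\beta_k=\sum n_i\alpha_i$, so that $0\leq\omega_i\leq n_i$. By Lemma \ref{lem:series},
\begin{equation}\label{eq:term}
e^{-\down\omega}\prod_jx_{\beta'_j}\prod_kg_{\beta_k,0}\ \in\ \prod_i(1+x_i)^{\down{\omega_i}}(1+qx_i)^{n_i-\down{\omega_i}}\cdot\cP\ \subset\ \cP .
\end{equation}
At $q=0$, the left side of \eqref{eq:term} equals $e^{-\down\omega}\prod_j(e^{-\beta'_j}-1)$, a nonzero element of $\cP_0$.

Thus $e^{\up\kappa}\bar d^w_{u,v}(\lambda,\mu)$ is a finite sum of elements \eqref{eq:term}, each multiplied by some $q^m$. There is no cancellation in this sum. Since the sum lies in $\cR$, it has no pole at $q=0$, and so every $m$ is nonnegative. Both assertions follow.
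\end{proof}

\section{Hodge modules and their classes}\label{sec:hodge}

We collect what we need from Saito's theory \cite{Sa1,Sa2}. Let $Y$ be a smooth quasi-projective variety. By a \emph{Hodge module} on $Y$ we mean an algebraic mixed Hodge module with an action of a cyclotomic field $\Bbbk\subset\bb{C}$. Its filtered $\cD$-module $(M,F)$ is, by definition, the summand of the usual filtered left $\cD_Y$-module on which $\Bbbk$ acts through its inclusion in $\bb{C}$. Enlarging $\Bbbk$ does not change $(M,F)$. We do so whenever we need to decompose under an automorphism of finite order. Hodge modules form an abelian category of finite length, and morphisms are strict for $F$. A simple Hodge module is the intermediate extension of a variation of Hodge structure on a smooth irreducible locally closed subvariety.

Let a connected linear algebraic group $K$ act on $Y$. We call $M$ \emph{$K$-equivariant} if its $\cD$-module is strongly $K$-equivariant and $F$ is $K$-stable. Strong equivariance means that the derivative of the $K$-action agrees with the action of $\operatorname{Lie}K$ by vector fields. Such a structure is unique if it exists, and it is respected by all $\cD$-module maps and submodules. Hence subquotients of equivariant Hodge modules are equivariant.

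The de Rham complex $\DR(M)$ is placed in degrees $-\dim Y,\dots,0$ and filtered by $F_p(\Omega^j_Y\otimes M)=\Omega^j_Y\otimes F_{p+j}M$. Suppose that $M$ is equivariant for a torus $S$ and supported on a closed $S$-stable subset $Y'$. Define
\begin{equation}\label{eq:class}
[M]:=\sum_p\,[\gr^F_{-p}\DR(M)]\,q^p=(-1)^{\dim Y}\Lambda_{-q}\Omega^1_Y\cdot\sum_p\,[\gr^F_pM]\,q^{-p}.
\end{equation}
The last expression is a formal Laurent series in $q^{-1}$. Almost all the complexes $\gr^F_p\DR(M)$ are acyclic, so $[M]\in K_0^S(Y')[q^{\pm1}]$. By strictness, $[M]$ is additive in exact sequences. We use the following four facts.

\smallskip
\noindent{\bf (H1)} For a projective morphism $f$, we have $f_*[M]=\sum_k(-1)^k[H^kf_*M]$. This follows from \cite[\S2.3.7]{Sa1} and the strictness of direct images \cite[Theorem 2.14]{Sa2}.

\smallskip
\noindent{\bf (H2)} Let $j$ be the inclusion of the complement of a simple normal crossing divisor $D\subset Y$. Let $\cV$ be a polarizable variation of Hodge structure on $Y\setminus D$, viewed as a Hodge module. Let $\overline\cV$ be its Deligne extension with residue eigenvalues in $[0,1)$, filtered by $\overline\cV\cap j_*F_p\cV$. Then $\DR(j_*\cV)$ is filtered quasi-isomorphic to the logarithmic de Rham complex of $\overline\cV$ \cite[\S\S3.10--3.11]{Sa2}.

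\smallskip
\noindent{\bf (H3)} Let $\cN$ be a Hodge module on $\bb{A}^1\times Y$, and let $\overline\cN$ be its $*$-extension to $\bb{P}^1\times Y$. Let $t$ be the coordinate on $\bb{A}^1$ and $s=1/t$. Let $V^\bullet$ be the decreasing Kashiwara-Malgrange filtration of $\overline\cN$ along $s=0$, indexed discretely by $\bb{Q}$ so that $s\partial_s-a$ is nilpotent on $\gr_V^a$. Near $s=0$, the maps
\begin{equation}\label{eq:V}
s:F_pV^a\to F_pV^{a+1}\quad(a\geq-1),\qquad
\partial_s:F_p\gr_V^a\to F_{p+1}\gr_V^{a-1}\quad(a<0)
\end{equation}
are bijective. (The case $a=-1$ of the first map uses that $\overline\cN$ is a $*$-extension.) For $0\leq a<1$, the module $\gr_V^a$ with its induced filtration underlies a Hodge module on $Y$, which is a summand of the nearby cycles. The kernels of the powers of $s\partial_s-a$ are Hodge submodules of it. See \cite[\S\S3.2 and 5.1]{Sa1} and \cite[\S2]{Sa2}.

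\smallskip
\noindent{\bf (H4)} Let $\mathrm{pr}:\bb{A}^1\times Y\to Y$ be the projection. The functor $\mathrm{pr}^*[1]$ takes simple objects to simple objects. For each Hodge module $\cN$, the adjunction map $\mathrm{pr}^*(H^{-1}\mathrm{pr}_*\cN)[1]\to\cN$ is injective. For perverse sheaves this is in \cite[\S\S4.2.5--4.2.6]{BBD}, where it is also shown that the adjunction map is bijective for subobjects of pull-backs. These statements lift to Hodge modules, because the forgetful functor is exact, faithful and compatible with adjunction.

\smallskip
The Hodge filtrations and quasi-isomorphisms in (H1)--(H3) are given by canonical formulas in terms of the original filtered $\cD$-module. They are therefore compatible with group actions (cf. \cite{Ta}). In particular, the direct images above preserve equivariance, and (H1) holds in equivariant $K$-theory with supports.

\section{Study of averaging along one root}\label{sec:root}

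In this section, $\bU$ is a unipotent algebraic group on which $H$ acts with weights in $\Delta^+$. We assume that $\bb{C}^*\times(H\ltimes\bU)$ acts on a smooth quasi-projective variety $Y$ and preserves a closed subset $\widehat X$. We also fix a finite subgroup $\Xi\subset\bb{C}^*$ acting trivially on $Y$. Let $\tau$ be the weight of the identity character of $\bb{C}^*$.

\begin{defn}
Let $U'\subset\bU$ be a closed $H$-stable subgroup. A Hodge module on $Y$ is \emph{$U'$-admissible} if it is supported on $\widehat X$, it is equivariant under $\bb{C}^*\times(\widetilde H\ltimes U')$ for some cover $\widetilde H$, and $\Xi$ acts on it by $e^\tau$.
\end{defn}

Subquotients of admissible modules are admissible. We take their classes in $K_0^S(\widehat X)[q^{\pm1}]$, where $S=\bb{C}^*\times\widetilde H$, and we invert the elements $1-qe^{-\beta}$ for $\beta\in\Delta^+$.

\begin{proposition}\label{prop:root}
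Let $U'\subset U''$ be closed $H$-stable subgroups of $\bU$. Assume that $U'$ is normal in $U''$ and that $U''/U'$ is one-dimensional of weight $\beta$. Let $M$ be a simple $U'$-admissible module which is not $U''$-admissible. Then there are $U''$-admissible modules $A$ and $\Psi_a$, for finitely many rational $a\in[0,1)$, such that
\[
[M]=x_\beta\,[A]+\sum_ag_{\beta,1-a}\,[\Psi_a].
\]
\end{proposition}

\begin{proof}
Put $K'=S\ltimes U'$ and $K''=S\ltimes U''$. Choose a vector $\mathsf{e}\in\operatorname{Lie}U''$ of weight $\beta$ outside $\operatorname{Lie}U'$, and identify $\bb{A}^1$ with $K''/K'$ by $t\mapsto\exp(t\mathsf{e})K'$. The group $U''$ acts on this line by translations, and the function $t$ has $S$-weight $-\beta$. The action extends to $\bb{P}^1$. We let $K''$ act diagonally on $\bb{P}^1\times Y$.

Define $\phi:\bb{A}^1\times Y\to Y$ by $\phi(t,y)=\exp(-t\mathsf{e})y$, and put $\cN=\phi^*M[1]$. Under the isomorphism $\bb{A}^1\times Y\simeq K''\times^{K'}Y$, this is the module induced from $M$. Hence $\cN$ is $K''$-equivariant, and so is its $*$-extension $\overline\cN$. Let $\pi:\bb{P}^1\times Y\to Y$ be the projection.

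\smallskip
\emph{Step 1: the direct image.} The modules $A^k=H^k\pi_*\overline\cN=H^k\mathrm{pr}_*\cN$ are $U''$-admissible. As $\mathrm{pr}$ is affine, they are computed by the two-term complex $\partial_t:\cN\to\cN$. So they vanish for $k\notin\{-1,0\}$.

The map $\phi$ differs from $\mathrm{pr}$ by an automorphism of $\bb{A}^1\times Y$, so $\cN$ is simple by (H4). If $A^{-1}\neq0$, then (H4) gives $\cN\simeq\mathrm{pr}^*A^{-1}[1]$. Restricting to $t=0$, we get $M\simeq A^{-1}$, contrary to the assumption on $M$. Thus $A^{-1}=0$. With $A:=A^0$, (H1) gives
\begin{equation}\label{eq:push}
\pi_*[\overline\cN]=[A].
\end{equation}

\smallskip
\emph{Step 2: restriction to $0$.} We write $c|_0$ and $c|_\infty$ for the derived restrictions of a class $c$ to the fibers over $0$ and $\infty$. The sheaf $\gr^F_p\cN=\phi^*\gr_p^FM$ is flat over $\bb{A}^1$ and restricts to $\gr^F_pM$ at $t=0$. Since $dt$ has weight $-\beta$, formula \eqref{eq:class} gives
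\begin{equation}\label{eq:zero}
[\overline\cN]\big|_0=-(1-qe^{-\beta})[M].
\end{equation}

\smallskip
\emph{Step 3: the modules $\Psi_a$.} The $V$-filtration is canonical, hence $K''$-stable. For $0\leq a<1$, filter $\gr_V^a\overline\cN$ by the kernels of the powers of $s\partial_s-a$. Let $\Psi_a$ be the associated graded Hodge module. The operator $s\partial_s$ on $\gr_V^a$ commutes with $K''$, so $K''$ acts on $\Psi_a$, compatibly with $\cD_Y$ and $F$.

An element of $\operatorname{Lie}K''$ acts on $\overline\cN$ by the sum of its vector fields on $Y$ and on $\bb{P}^1$. For an element of $\operatorname{Lie}U''$, the second field is a multiple of $s^2\partial_s$, which acts by zero on $\gr_V^a$. For $\mathsf{h}\in\operatorname{Lie}S$, it is $\beta(\mathsf{h})s\partial_s$, which acts on $\Psi_a$ by the scalar $a\beta(\mathsf{h})$. So the inherited action becomes strongly equivariant once we enlarge $\widetilde H$ and twist by $e^{-a\beta}$. This twist does not affect $\Xi$. Hence $\Psi_a$ is $U''$-admissible, and its class for the \emph{inherited} action is $e^{a\beta}[\Psi_a]$.

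\smallskip
\emph{Step 4: restriction to $\infty$.} Let $D=\{\infty\}\times Y$. The logarithmic de Rham complex $\Omega^\bullet(\log D)\otimes V^0\overline\cN$ is a filtered subcomplex of $\DR(\overline\cN)$. By the first bijection in \eqref{eq:V} with $a=-1$, the quotient is the de Rham complex along $Y$ of
\[
\partial_s:\overline\cN/V^0\longrightarrow\overline\cN/V^{-1}.
\]
It is filtered acyclic by the second bijection in \eqref{eq:V}. Hence
\[
[\overline\cN]=(-1)^{\dim Y+1}\Lambda_{-q}\Omega^1_{\bb{P}^1\times Y}(\log D)\cdot\sum_p[\gr_p^FV^0]\,q^{-p}.
\]
By \eqref{eq:V} again, the derived restriction of $F_pV^0$ to $D$ is $F_pV^0/F_pV^1$. This sheaf is filtered with quotients $F_p\gr_V^a$, $0\leq a<1$. The restriction of $\Omega^1(\log D)$ to $D$ is $\Omega^1_Y\oplus\cO_Y\,ds/s$, and $ds/s$ has weight zero. Using Step 3, we obtain
\begin{equation}\label{eq:infty}
[\overline\cN]\big|_\infty=-(1-q)\sum_{0\leq a<1}e^{a\beta}[\Psi_a].
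\end{equation}

\smallskip
\emph{Step 5: comparison.} Multiplication by $t$ identifies the ideal sheaf of $0\in\bb{P}^1$ with that of $\infty$ twisted by $e^{-\beta}$. Thus $(1-e^{-\beta})[\cO_{\bb{P}^1}]=[\cO_0]-e^{-\beta}[\cO_\infty]$ in $K_0^S(\bb{P}^1)$. Multiplying by $[\overline\cN]$ and applying $\pi_*$, we get
\[
(1-e^{-\beta})\,\pi_*[\overline\cN]=[\overline\cN]\big|_0-e^{-\beta}[\overline\cN]\big|_\infty .
\]
By \eqref{eq:push}, \eqref{eq:zero} and \eqref{eq:infty}, this reads
\[
(1-qe^{-\beta})[M]=(e^{-\beta}-1)[A]+(1-q)\sum_ae^{-(1-a)\beta}[\Psi_a].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:average}
The class of a $\{1\}$-admissible module is a finite sum of terms $c\,[M']$, where $c$ is a product of elements $x_\beta$ and $g_{\beta,b}$, and $M'$ is a simple $\bU$-admissible module.
\end{corollary}

\begin{proof}
Choose a chain $\{1\}=U_0\subset\dots\subset U_m=\bU$ of $H$-stable normal subgroups with one-dimensional quotients. The class of a $U_k$-admissible module is the sum of the classes of its composition factors. For $k<m$, each factor either is $U_{k+1}$-admissible or satisfies the hypothesis of Proposition \ref{prop:root}. Descending induction on $k$ gives the assertion for all $U_k$-admissible modules.
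\end{proof}

\section{Proof of Theorem \ref{thm:tech}}\label{sec:proof}

Let $w,\lambda,\mu$ be as in the theorem, and put $X=X_w\times X_w$. Choose an integer $N>0$ such that $N\lambda$ and $N\mu$ are integral, and put $\mathcal{L}=\mathcal{L}(N\lambda)\boxtimes\mathcal{L}(N\mu)$. Let $\varpi:\widehat X\to X$ be the complement of the zero section in the dual of $\mathcal{L}$. Sections of $\mathcal{L}$ are then fiberwise linear functions on $\widehat X$. Let $\bb{C}^*$ act on the fibers so that these functions have weight $N\tau$. The subgroup $\Xi$ of $N$-th roots of unity acts trivially.

Let $H$ act diagonally, and let $\bU$ be an $H$-equivariant finite-dimensional quotient of $U\times U$ through which the latter acts on $\widehat X$. The orbits of $\bb{C}^*\times\bU$ are the finitely many sets $\varpi^{-1}(C_u\times C_v)$, $u,v\leq w$. Since $\widehat X$ is normal and quasi-projective, Sumihiro's theorem \cite{Su} gives a locally closed embedding in a projective space which is equivariant for $(\bb{C}^*/\Xi)\times(H\ltimes\bU)$. Removing the boundary of the image, we get a closed embedding of $\widehat X$ in a smooth variety $Y$. We are now in the situation of Section \ref{sec:root}.

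We consider two kinds of cells $C\subset X$. Each comes with a smooth compactification $Z$ mapping to $X$, a $\bb{Q}$-divisor $E$ on $Z$, a weight $\chi$ and a class $\mC_C$:
\[
\begin{array}{c|c|c|c|c}
C&Z&E&\chi&\mC_C\\ \hline
C_u\times C_v&Z_u\times Z_v&E_u(\lambda)\times Z_v+Z_u\times E_v(\mu)&u\lambda+v\mu&\mC_u(\lambda)\boxtimes\mC_v(\mu)\\
\Delta(C_w)&Z_w&E_w(\lambda+\mu)&w(\lambda+\mu)&\Delta_*\mC_w(\lambda+\mu)
\end{array}
\]
By hypothesis, the coefficient of $E$ along each component of $\partial Z=Z\setminus C$ is non-integral. In particular, $\down E=\up E-\partial Z$.

Put $\widehat C=\varpi^{-1}(C)$ and $\widehat Z=Z\times_X\widehat X$. We use the same letters for divisors on $Z$ and their pull-backs to $\widehat Z$. Lemma \ref{lem:section} gives an invertible function $f$ on $\widehat C$ of weight $N(\tau-\chi)$, whose divisor on $\widehat Z$ is $NE$. Consider the rank one connection
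\[
\mathcal{K}_C:=\cO_{\widehat C}\cdot f^{1/N},
\]
with $\gr^F$ concentrated in degree $0$. It underlies a Hodge module, namely a summand of the direct image of the constant Hodge module on the cyclic cover defined by $f^{1/N}$. It is $S$-equivariant, with $f^{1/N}$ of weight $\tau-\chi$. If $C=C_u\times C_v$, then $f$ is $\bU$-invariant, so $\mathcal{K}_C$ is also $\bU$-equivariant.

\begin{lemma}\label{lem:clean}
Let $i:\widehat C\to Y$ be the inclusion. Let $\cV$ be a polarizable variation of Hodge structure on $\widehat C$ whose filtered $\cD$-module is a direct sum of copies of $\mathcal{K}_C$, with $\gr^F$ placed in degrees $-m_1,\dots,-m_k$. Then $i_{!*}\cV=i_*\cV$. This module is $\{1\}$-admissible, and
\[
[i_*\cV]=(-1)^{\dim C+1}(q^{m_1}+\dots+q^{m_k})\,(1-q)\,e^{\tau-\chi}\,\varpi^*\mC_C .
\]
\end{lemma}

\begin{proof}
Factor $i$ as the open inclusion $j:\widehat C\to\widehat Z$ followed by the projective map $\widehat Z\to Y$. The local monodromy of $\cV$ around each boundary component of $\widehat Z$ is a scalar different from $1$. So the stalks of $j_*\cV$ on the boundary vanish, that is, $j_!\cV=j_*\cV$. Pushing forward gives $i_!\cV=i_*\cV$. Since $i$ is an affine immersion, this is a single Hodge module, and it equals $i_{!*}\cV$. Admissibility is inherited from $\mathcal{K}_C$.

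The Deligne extension of $\mathcal{K}_C$ with residues in $[0,1)$ is $\cO_{\widehat Z}(\down E)\cdot f^{1/N}$, since the residues of this sheaf are the fractional parts of the coefficients of $E$. Its class is $e^{\tau-\chi}[\cO(\up E-\partial Z)]$. The logarithmic cotangent bundle of $\widehat Z$ is an extension of the equivariantly trivial line bundle $\Omega^1_{\widehat Z/Z}$ by the pull-back of $\Omega^1_Z(\log\partial Z)$. This accounts for the factor $1-q$. The formula now follows from (H2), (H1) and flat base change along $\varpi$.
\end{proof}

\begin{lemma}\label{lem:simple}
Every simple $\bU$-admissible module is of the form $i_*\cV$ as in Lemma \ref{lem:clean}, with $C=C_u\times C_v$ for some $u,v\leq w$.
\end{lemma}

\begin{proof}
The support of such a module is irreducible and stable under $\bb{C}^*\times\bU$, so it is the closure of an orbit $\widehat C$. The module is the intermediate extension of its restriction $\cV$ to $\widehat C$. Being pure and equivariant under a transitive group, $\cV$ is a variation of Hodge structure on all of $\widehat C$.

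An equivariant filtered connection on an orbit is determined by its filtered fiber, viewed as a representation of the component group of the stabilizer. Here the stabilizer in $\bb{C}^*\times\bU$ is the product of $\Xi$ and a unipotent group, which is connected. The group $\Xi$ acts by $e^\tau$ on the fibers of both $\cV$ and $\mathcal{K}_C$. Hence the filtered $\cD$-module of $\cV$ is a sum of copies of $\mathcal{K}_C$ with shifted filtrations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Apply Corollary \ref{cor:average} to $i_*\mathcal{K}_C$ for the diagonal cell $C=\Delta(C_w)$. Evaluate all the classes by Lemmas \ref{lem:clean} and \ref{lem:simple}. By descent along $\varpi$, the map $c\mapsto e^\tau\varpi^*c$ identifies $K_0^{\widetilde H}(X)$ with the summand of $K_0^S(\widehat X)$ on which $\Xi$ acts by $e^\tau$. Also, $1-q$ is not a zero divisor. We may therefore cancel $-(1-q)e^\tau\varpi^*$, and we obtain
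\[
(-1)^{l(w)}e^{-w(\lambda+\mu)}\Delta_*\mC_w(\lambda+\mu)
=\sum_{u,v\leq w}c_{u,v}\,(-1)^{l(u)+l(v)}e^{-u\lambda-v\mu}\,\mC_u(\lambda)\boxtimes\mC_v(\mu).
\]
Here each $c_{u,v}$ is a finite sum of products of $q^{\pm1}$, $x_\beta$ and $g_{\beta,b}$. Comparison with \eqref{eq:coproduct} gives $c_{u,v}=e^\kappa\,\bar d^w_{u,v}(\lambda,\mu)$. This proves Theorem \ref{thm:tech}, and hence Theorem \ref{thm:main}.
\end{proof}

\section{Study of the change of slope}

For slopes $\eta,\nu$ and $y,w\in W^P$, put
\[
c_y^w(\eta,\nu):=(-1)^{l(w)-l(y)}\id{\xi^y(\eta),\mC_w(\nu)}.
\]
These are the signed entries of the change of basis matrix, and they vanish unless $y\leq w$. We have
\begin{equation}\label{eq:compose}
\bar d^w_{u,v}(\lambda,\mu;\nu)=\sum_{y\leq w}\bar d^y_{u,v}(\lambda,\mu)\,c_y^w(\lambda+\mu,\nu).
\end{equation}
Let $\widetilde\cP_0=\bigcup_{\omega\in Q}e^\omega\cP_0$. This set is closed under sums and products, because $e^{-\alpha_i}\in\cP_0$.

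\begin{proposition}\label{prop:walls}
Set $q=0$, and assume that $\up{\nu(\gamma^\vee)}\leq\up{\eta(\gamma^\vee)}$ for all $\gamma\in\Gamma_w$. Then $c_y^z(\eta,\nu)\in\widetilde\cP_0$ for all $y\leq z\leq w$. If $\eta$ and $\nu$ are dominant, then $c_y^z(\eta,\nu)\in\cP_0$.
\end{proposition}

\begin{proof}
Call the hyperplanes $\{\zeta:\zeta(\gamma^\vee)=n\}$, for $\gamma\in\Gamma_w$ and $n\in\bb{Z}$, \emph{walls}. They form a locally finite arrangement in the space of slopes. Subtract small general strictly dominant slopes from $\eta$ and $\nu$. This preserves the relevant ceilings. Afterwards, the segment from $\nu$ to $\eta$ has its endpoints off the walls and meets the walls one at a time. By hypothesis, it crosses each wall in the direction in which $\zeta(\gamma^\vee)$ increases.

Let $\zeta$ be a crossing point. Since $\hat\rho(\gamma^\vee)>0$, the chambers just before and after $\zeta$ contain $\zeta-\epsilon\hat\rho$ and $\zeta+\epsilon\hat\rho$ respectively, for small $\epsilon>0$. The matrices $(c_y^z)$ multiply along the segment, so it suffices to treat this pair of slopes. By Lemma \ref{lem:small}(b), $\xi^e(-2\epsilon\hat\rho)=1$ on $K_0^T(X_w)$. Hence
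\[
c_y^z(\zeta+\epsilon\hat\rho,\,\zeta-\epsilon\hat\rho)=\bar d^z_{y,e}(\zeta+\epsilon\hat\rho,\,-2\epsilon\hat\rho).
\]
By Theorem \ref{thm:main}, this lies in $e^{-\up\kappa}\cP_0$, where $\kappa=y\zeta-z\zeta+O(\epsilon)$. This proves the first assertion.

If the original endpoints are dominant, we can arrange that every $\zeta$ is as close as we wish to a dominant slope. By \eqref{eq:dom}, all the coordinates of $\kappa$ are then greater than $-1$. So $e^{-\up\kappa}\in\cP_0$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $w\in W^P$ and $\gamma\in I(w)$, and assume that $y=ws_\gamma$ lies in $W^P$ and has length $l(w)-1$. Put $n=\up{\eta(\gamma^\vee)}-\up{\nu(\gamma^\vee)}$. Then, non-equivariantly,
\begin{equation}\label{eq:first}
c_y^w(\eta,\nu)=(1-q)n .
\end{equation}
Moreover, there is an integer $m$ such that, non-equivariantly and for small $\epsilon>0$,
\begin{equation}\label{eq:tests}
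\bar d^w_{y,e}(\eta,0;\nu)=(1-q)n+qm,\qquad
\bar d^w_{y,e}(\eta-\epsilon\hat\rho,\epsilon\hat\rho;\nu)=(1-q)n+m .
\end{equation}
\end{lemma}

\begin{proof}
We filter $K_0(X_w)$ and $K_0(X_w\times X_w)$ by dimension of support. These varieties are paved by affine cells, so each step of the filtration is spanned by classes of cell closures. For any slope $\lambda$, the leading term of $\mC_z(\lambda)$ is $(1-q)^{l(z)}[\cO_{X_z}]$. Modulo classes of dimension at most $l(w)-2$, we have
\[
\mC_w(\eta)-\mC_w(\nu)\equiv(1-q)^{l(w)}\sum_k\bigl(\up{\eta(\gamma_k^\vee)}-\up{\nu(\gamma_k^\vee)}\bigr)\,\theta_{w*}[\cO_{D_k}].
\]
The divisor $D_k$ with $\gamma_k=\gamma$ maps birationally onto $X_y$, and no other $D_k$ maps onto $X_y$. Pairing with $\xi^y(\eta)$ gives \eqref{eq:first}.

Now let $\mu=0$ or $\mu=\epsilon\hat\rho$, and put $a=0$ or $a=1$ accordingly. In both cases $\xi^y(\eta-\mu)=\xi^y(\eta)$ on $K_0(X_w)$. For $i\notin J$, the Euler characteristic of $\mC_{s_i}(\mu)$ is
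\[
\delta:=\chi(\bb{P}^1,\cO(a-1))-q\,\chi(\bb{P}^1,\cO(a-2)),
\]
which equals $q$ if $a=0$ and $1$ if $a=1$. Consequently
\[
\xi^e(\mu)=1-\frac{\delta}{1-q}\sum_{i\notin J}\xi^{s_i}+\cdots,\qquad
\xi^y(\eta)=(1-q)^{-l(y)}\xi^y+\cdots,
\]
where the omitted terms involve $\xi^z$ with $l(z)\geq2$ and $l(z)>l(y)$ respectively. For dimension reasons, $\xi^z\xi^{z'}$ vanishes on $K_0(X_w)$ if $l(z)+l(z')>l(w)$. Put $m=\sum_{i\notin J}\id{\xi^y\xi^{s_i},[\cO_{X_w}]}\in\bb{Z}$. Then
\[
\id{\xi^y(\eta)\,\xi^e(\mu),\mC_w(\nu)}=-(1-q)n-\delta m,
\]
which is \eqref{eq:tests}.
\end{proof}

\section{Proofs of Theorem \ref{thm:range} and Corollary \ref{cor:orig}}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The sufficiency in (a) follows from \eqref{eq:compose}, Theorem \ref{thm:main} and Proposition \ref{prop:walls}. So does the assertion for dominant slopes, in view of \eqref{eq:dom}. If $\nu\preceq\eta\preceq\nu$, the bases of slopes $\nu$ and $\eta$ coincide. So the sufficiency in (b) is Theorem \ref{thm:main}.

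For the converses, let $\gamma\in\Gamma$. Write $\gamma=\gamma_k$ for a reduced word $s_{i_1}\cdots s_{i_l}$ of an element of $W^P$. Then $w=s_{i_k}\cdots s_{i_l}$ and $y=s_{i_{k+1}}\cdots s_{i_l}=ws_\gamma$ both lie in $W^P$, so Lemma \ref{lem:first} applies. If $n<0$, the first expression in \eqref{eq:tests} is negative at $q=0$. This violates the positivity in both (a) and (b). If $n>0$, the coefficient of $q$ in the second expression is negative. This violates the positivity in (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orig}]
Set $q=0$. By Lemma \ref{lem:small}(a),
\begin{equation}\label{eq:alcove}
\mC_z(t\hat\rho)=[\cO_{X_z}]\qquad\text{for all } z\leq w\text{ and } 0<t\leq1/h_w .
\end{equation}
Part (a) is therefore Theorem \ref{thm:main} with $\lambda=\mu=\hat\rho/(2h_w)$.

For (b), take $t$ slightly larger than $1/h(\gamma)$. By the assumptions on $\gamma$, we have $t\leq2/h_w$, $\up{t\,h(\gamma)}=2$, and $t\,h(\beta)\leq1$ for all $\beta\in I(y)$. Put $\lambda=t\hat\rho/2$. Then \eqref{eq:alcove} and \eqref{eq:compose} give
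\[
\bar d^w_{u,v}(P)=\bar d^w_{u,v}(\lambda,\lambda;\lambda)=\sum_{z\leq w}\bar d^z_{u,v}(\lambda,\lambda)\,c_z^w(2\lambda,\lambda).
\]
Every factor on the right lies in $\cP_0$, by Theorem \ref{thm:main}, \eqref{eq:dom} and Proposition \ref{prop:walls}.

Consider the term $z=y$. By Lemma \ref{lem:small}(a), $\mC_y(2\lambda)=[\cO_{X_y}]$, and hence $\bar d^y_{u,v}(\lambda,\lambda)=\bar d^y_{u,v}(P)$. By \eqref{eq:first}, the polynomial $c_y^w(2\lambda,\lambda)\in\cP_0$ has constant term $1$. Subtracting $\bar d^y_{u,v}(P)$ from the sum therefore leaves an element of $\cP_0$.
\end{proof}

\end{document}
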